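\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noline,noend,linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\DontPrintSemicolon

\title{Simpler Proof of the $\OO(1.415^n)$ Bound\\ for Permutation Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Permutation Pattern Matching problem we are given a permutation $\sigma$ of length $n$ and a pattern $\pi$,
and we want to detect or count the subsequences of $\sigma$ that are ordered like $\pi$.
Gawrychowski and Rzepecki [SOSA 2022] proved that they can be counted in
$\OO(n\cdot 2^{\lfloor n/2\rfloor})=\OO(1.415^n)$ time and $\OO(n)$ space.
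We give a simpler proof of this theorem. Correctness comes from a single observation: two distinct integers keep
their order when one of them is moved by $1/2$. The counting is a left-to-right scan of $\sigma$ with one array of
counters and at most two additions per entry.
\end{abstract}

\section{Introduction}

Containment is the basic relation in the study of permutation patterns. An \emph{occurrence} of a length-$k$
permutation $\pi$ in a length-$n$ permutation $\sigma$ is a subsequence of $\sigma$ whose entries compare with each other
as the entries of $\pi$ do. Permutation Pattern Matching (PPM) is the problem of deciding whether there is an
occurrence or, more generally, of counting the occurrences. For example, $\pi=(1,3,2)$ occurs six times in
$\sigma=(2,6,4,1,5,3)$, namely as $(2,6,3)$, $(2,4,3)$, $(2,5,3)$, $(1,5,3)$, $(2,6,4)$ and $(2,6,5)$.

\paragraph{Related work.}
Detection is NP-complete by a result of Bose, Buss and Lubiw~\cite{BBL}, although Guillemot and Marx~\cite{GM}
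solved it in linear time for every fixed $k$. For counting, Berendsohn, Kozma and Marx~\cite{BKM} achieved time
$n^{k/4+o(k)}$, and Gaspers~\cite{Gaspers} recently lowered the constant $1/4$ to $253/1215$.

As a function of $n$ alone, the first improvement on trying all subsequences was the $\OO(1.79^n)$ bound of Bruner and
Lackner~\cite{BL}. Kozma~\cite{Kozma19} and Berendsohn, Kozma and Marx~\cite{BKM} reached $\OO(1.6181^n)$ by guessing
where every second element of the pattern is matched. Gawrychowski and Rzepecki~\cite{GR} (see also~\cite{Rzepecki})
discovered that the last bit of each guessed position can be left open, and obtained
$\OO(n\cdot 2^{\lfloor n/2\rfloor})$ time and $\OO(n)$ space. Theirs is the closest earlier work, and the simplest
proof of these bounds that we know of.

Very recently, Kozma~\cite{Kozma26} reduced the counting version to \#3SAT. With the newly announced subexponential
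algorithms for \#3SAT, this gives time $2^{o(n)}$. That route depends on a refutation of the exponential time hypothesis,
and it is not claimed to work in linear space.

\paragraph{Our results and techniques.}
We reprove the theorem of Gawrychowski and Rzepecki, for the counting version and with the same time and space.
Their proof has two parts, and we replace each of them with a simpler argument.

The first part turns every guess into a \emph{segment decomposition}, a sequence of $k$ overlapping intervals, and
verifies three things: whatever is counted for a decomposition is an occurrence, every occurrence respects some
decomposition (four cases), and no occurrence respects two (two more cases). We instead move every second element
of the subsequence by $1/2$. This changes no comparison between consecutive elements, and all three statements
follow from that one equivalence.

The second part counts the occurrences for one guess with a sparse two-dimensional table, which is filled in linear time
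by bucket sorting the intervals and maintaining prefix sums with a moving pointer. We let the outer loop run over the
text instead of the pattern. Then $k+1$ counters suffice, and the table, the sorting and the pointer are not needed.

What is new is the proof, not the guessing strategy. After exchanging positions with values, our guesses correspond
to those of~\cite{GR}, which also relies on the matched elements being distinct, and the split into even and odd
elements is from~\cite{Kozma19,BKM}. Our scan is the classical recurrence for counting
subwords~\cite[Chapter~6]{Lothaire}, evaluated only at the matching positions and in decreasing order, as in the
algorithm of Hunt and Szymanski~\cite{HS}. None of these results is used as a black box.

\section{Preliminaries}

Let $[n]=\{1,\ldots,n\}$ and assume that $1\le k\le n$. We write every length-$k$ subsequence of $\sigma$ as
$(x_{\pi(1)},\ldots,x_{\pi(k)})$, so that $x_a$ is its entry at the place where $\pi$ has the value $a$.
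The integers $x_1,\ldots,x_k\in[n]$ are distinct, and the subsequence is an occurrence exactly when
\begin{equation}\label{eq:occ}
x_1<x_2<\cdots<x_k .
\end{equation}

\begin{center}
\begin{tabular}{|ll|}
\hline
\multicolumn{2}{|l|}{\textsc{Permutation Pattern Matching (PPM)}}\\
\textbf{Input:} & permutations $\sigma$ of $[n]$ and $\pi$ of $[k]$\\
\textbf{Output:} & the number of length-$k$ subsequences of $\sigma$ that satisfy~\eqref{eq:occ}\\
\hline
\end{tabular}
\end{center}

\noindent
As in~\cite{GR}, we work in the Word RAM model and charge unit cost for storing and adding counts of
subsequences.\footnote{In~\cite{GR} this assumption is worded for integers up to the answer $N$, although partial counts,
there as here, can exceed $N$. To work only with counts of size $\OO(N+1)$, cap the counters of Algorithm~\ref{alg:scan}
at a global bound $B$, initially $1$. A scan then returns the minimum of $B$ and the true count. Whenever it returns $B$,
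double $B$ and repeat the scan. This happens only if $B\le N\le 2^n$, so there are at most $n+1$ extra scans overall.
With no unit-cost assumption, the time grows by a factor of at most $n$, as it does in~\cite{GR}.}

For an integer $v$, let $\hat v=2\lfloor v/2\rfloor+\frac12$. Thus $2$ and $3$ are moved to $2.5$, while $4$ and $5$
are moved to $4.5$, and always $|\hat v-v|=\frac12$. The set $M=\{\hat v: 2\le v\le n\}$ has $\lfloor n/2\rfloor$ elements.
A \emph{guess} is a subset $S=\{s_1<\cdots<s_m\}$ of $M$ with $m=\lfloor k/2\rfloor$. It partitions the real line
into $2m+1\ge k$ \emph{cells}
\[
(-\infty,s_1),\quad \{s_1\},\quad (s_1,s_2),\quad \{s_2\},\quad\ldots,\quad \{s_m\},\quad (s_m,\infty),
\]
numbered $1,2,3,\ldots$ from the left. (For $m=0$ the only cell is the whole line.)
Given $S$, a value $v\in[n]$ \emph{fits} an odd $a\in[k]$ if $v$ lies in cell $a$, and it fits an even $a\in[k]$ if
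$\hat v$ lies in cell $a$. A length-$k$ subsequence \emph{fits} $S$ if $x_a$ fits $a$ for every $a\in[k]$.

\section{Counting Fitting Subsequences}

Fitting is a condition on each entry separately, so the subsequences that fit a guess can be counted while reading
$\sigma$ once.

\begin{algorithm}[htb]
\caption{Counting the subsequences of $\sigma$ that fit a guess $S$}
\label{alg:scan}
$(c_0,c_1,\ldots,c_k)\leftarrow(1,0,\ldots,0)$\;
\For{$v=\sigma(1),\ldots,\sigma(n)$}{
  \ForEach{$i\in[k]$ such that $v$ fits $\pi(i)$, in decreasing order}{
    $c_i\leftarrow c_i+c_{i-1}$\;
  }
}
\Return $c_k$\;
\end{algorithm}

\begin{lemma}\label{lem:scan}
Algorithm~\ref{alg:scan} returns the number of subsequences that fit $S$, in $\OO(n)$ time and space.
\end{lemma}

\begin{proof}
The invariant is that $c_i$ counts the length-$i$ subsequences of the prefix read so far whose entries fit
$\pi(1),\ldots,\pi(i)$, respectively. When $v$ is read, the new such subsequences are those ending with $v$.
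There are $c_{i-1}$ of them if $v$ fits $\pi(i)$, and none otherwise. The decreasing order ensures that $c_{i-1}$ is
used before it changes. So the invariant is preserved, and the final $c_k$ is the required number.

A value $v$ can fit at most two numbers: that of the cell of $v$ and that of the cell of $\hat v$. We tabulate
$\pi^{-1}$, and we tabulate the cell numbers of $\frac12,1,\frac32,\ldots,n+\frac12$ by walking through these points
from left to right. After this $\OO(n)$ preparation, every $v$ takes constant time.
\end{proof}

\section{Simpler Algorithm}

It remains to add up the results of the scans.

\begin{lemma}\label{lem:shift}
A length-$k$ subsequence of $\sigma$ fits exactly one guess if it is an occurrence, and no guess otherwise.
\end{lemma}

\begin{proof}
Each inequality in~\eqref{eq:occ} compares two distinct integers, exactly one of which has an even index. Moving that one
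by $\frac12$ does not change the outcome. Hence~\eqref{eq:occ} is equivalent to the $k$-term chain
\begin{equation}\label{eq:shift}
x_1<\hat x_2<x_3<\hat x_4<\cdots .
\end{equation}
The subsequence fits a guess $S$ when the $a$-th of these terms lies in cell $a$ for every $a$, that is, when
\eqref{eq:shift} holds and $S=\{\hat x_2,\hat x_4,\ldots\}$. If~\eqref{eq:shift} holds then this set is indeed a guess,
because its $\lfloor k/2\rfloor$ elements are distinct and exceed $x_1\ge1$, so they belong to $M$.
\end{proof}

In the example from the introduction, the guesses are $\{2.5\}$, $\{4.5\}$ and $\{6.5\}$. The first four listed occurrences
fit $\{2.5\}$, the last two fit $\{4.5\}$, and nothing fits $\{6.5\}$.

\begin{theorem}[Gawrychowski and Rzepecki~\cite{GR}]
The occurrences of $\pi$ in $\sigma$ can be counted in $\OO(n\cdot 2^{\lfloor n/2\rfloor})=\OO(1.415^n)$ time and
$\OO(n)$ space.
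\end{theorem}

\begin{proof}
Enumerate the $2^{\lfloor n/2\rfloor}$ subsets of $M$ with a binary counter. Run Algorithm~\ref{alg:scan} on each subset
of size $\lfloor k/2\rfloor$, and sum the results. By Lemmas~\ref{lem:scan} and~\ref{lem:shift}, the sum is the number of
occurrences. Every subset takes $\OO(n)$ time, and the same $\OO(n)$ space is reused for all of them. Finally,
$\sqrt2<1.415$.
\end{proof}

\end{document}
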